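\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\HF}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{Exact holomorphic differentials of Ree curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

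\begin{abstract}
Let $q_0=3^s$ with $s\ge 1$, and let $X$ be the Ree curve, i.e.\ the Deligne--Lusztig curve of the group ${}^2G_2(3q_0^2)$. We prove that the space of exact holomorphic differentials of $X$ has dimension
$q_0(q_0+1)(124q_0^3+61q_0^2+39q_0+16)/60$.
This dimension is the $a$-number of the Jacobian of $X$. Together with the known formulas for Hermitian and Suzuki curves, this gives the $a$-numbers of all Deligne--Lusztig curves. The proof extends the bundle of locally exact differentials to a flag variety of $G_2$ and reduces its cohomology to that of a fixed finite list of bundles on a five-dimensional quadric.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $X$ be a smooth projective connected curve over an algebraically closed field $k$ of characteristic $p>0$. A non-zero holomorphic differential on $X$ can be exact. The exact ones form the kernel of the Cartier operator on $\HH^0(X,\Omega_X)$, and the dimension of this kernel is the $a$-number
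$$a(X)=\dim_k\Hom(\alpha_p,\mathrm{Jac}(X))$$
(see \cite[5.2.8]{LiOort}). It is a basic invariant of the $p$-torsion of the Jacobian, and it cannot be read off from the zeta function.

The Deligne--Lusztig curves \cite{DL} of positive genus form three families: the Hermitian, Suzuki and Ree curves. Their zeta functions are known, and they are all supersingular. In 1990, Gross \cite{Gross} showed that the Hermitian curve of degree $p^n+1$ has $a$-number $p^n(p^{n-1}+1)(p-1)/4$. In 2013, Friedlander, Garton, Malmskog, Pries and Weir \cite{FGMPW} showed that the Suzuki curve over the field with $2q_0^2$ elements has $a$-number $q_0(q_0+1)(2q_0+1)/6$. Finer invariants of these two families are studied in \cite{PriesWeir,MPW}, and $a$-numbers of related curves are computed in \cite{MarchmentKock,ATV}. For the Ree curves, Skabelund \cite{Skabelund} computed the $3$-torsion of the Jacobian in the smallest case. To our knowledge, no formula for the $a$-number in this family was known.

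This paper treats the Ree curves. For $q_0=3^s$ with $s\ge1$ and $q=3q_0^2$, the Ree curve is the smooth projective model in characteristic three of
\begin{equation}
\label{eq:ree}
y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x).
\end{equation}
Its genus is $g=\frac32q_0(q-1)(q+q_0+1)$ (see \cite{Pedersen,HansenPedersen}). On Hermitian and Suzuki curves one can apply the Cartier operator to a basis of holomorphic differentials consisting of monomials in two or four functions. The Ree curves are much less suited to this approach. Their natural smooth models lie in $\mathbb{P}^{13}$ (see \cite{Kane,EidDuursma}), and already for $q=27$ the Weierstrass semigroup at a rational point needs $132$ generators \cite{EidDuursma}.

We therefore work with the vector bundle $B$ of locally exact differentials, studied by Raynaud \cite{Raynaud}, for which $a(X)=h^0(X,B)$. In characteristic three it has rank two. We show that on the Ree curve it is the restriction of a homogeneous bundle on a five-dimensional flag variety $Z$ of $G_2$. We then resolve $\OO_X$ on $Z$ and push the resolution forward to a quadric $Q$ along a purely inseparable map. The direct images that arise are sums of only five bundles on $Q$, and these five do not depend on $s$. This leaves a finite computation, part of which depends on special features of $G_2$ in characteristic three.

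The outcome is the following formula (see Theorem \ref{thm:main} and Corollary \ref{cor:main} for more precise statements).

\begin{theorem}
\label{thm:intro}
For every $s\ge1$, the Ree curve $X$ with parameter $q_0=3^s$ has $a$-number
$$a(X)=\frac{q_0\,(q_0+1)\,(124q_0^3+61q_0^2+39q_0+16)}{60}.$$
\end{theorem}

We do not determine the full Ekedahl--Oort type of $X$.

In \S\ref{s:prelim}, we describe $Z$, $Q$ and $X$ in terms of octonions and introduce the five bundles on $Q$. In \S\ref{s:main}, we identify $B$ in Lemma \ref{lem:B}, construct the resolution in Lemma \ref{lem:resolution}, carry out the finite computation in Proposition \ref{prop:table}, and deduce Theorem \ref{thm:main}. In \S\ref{s:examples}, we write out the cases $q=27$ and $q=243$. The appendix, \S\ref{s:appendix}, contains the facts about modules for $\mathrm{Spin}_7$ and $G_2$ that are used in Proposition \ref{prop:table}.

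\section{Preliminaries}
\label{s:prelim}

We discuss the flag varieties in \S\ref{ss:flag}, the bundles on the quadric in \S\ref{ss:quadric}, and the Ree curves in \S\ref{ss:ree}. The following conventions hold for the whole paper.

\begin{assume}
\label{ass:general}
The field $k$ is algebraically closed of characteristic $3$, $s\ge1$ is an integer, $q_0=3^s$ and $r=3^{s-1}$. For a variety defined over $\mathbb{F}_3$, we denote its $k$-linear Frobenius endomorphism by $F$.
\end{assume}

\begin{nota}
\label{not:general}
Let $\Oc$ be the split octonion algebra over $k$, with norm $n(a)=\langle a,a\rangle$. Let $V=1^\perp$, which has dimension $7$, and let $G=\mathrm{Aut}(\Oc)$, which is simple of type $G_2$. For $x\in V$, left multiplication $\gamma_x$ by $x$ is skew-adjoint on $\Oc$, and $\gamma_x^2=-n(x)$.

Let $Q\subset\mathbb{P}(V)$ be the quadric $n=0$. Let $Z$ be the variety of two-dimensional subspaces of $V$ on which the product of $\Oc$ is zero; we view them as lines $\ell\subset Q$. Let $I\subset Z\times Q$ be the incidence variety, and write $\pi_Z,\pi_Q$ for the projections. Let $U\subset V\otimes\OO_Z$ be the tautological subbundle, let $\OO_Z(1)=\det U^\vee$, and define $N$ by
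\begin{equation}
\label{eq:N}
0\to N\to V\otimes\OO_Z\to U^\vee\to0.
\end{equation}
A sheaf is \emph{acyclic} if all its cohomology groups, including $\HH^0$, vanish. A vector bundle $M$ on $Q$ or $Z$ is \emph{ACM} if $\HH^i(M(t))=0$ for $1\le i\le4$ and all $t\in\mathbb{Z}$.
\end{nota}

\subsection{Flag varieties of $G_2$ in characteristic three}
\label{ss:flag}

\begin{remark}
\label{rem:flag}
The following facts are standard (see \cite{SpringerVeldkamp,Jantzen}). The varieties $Q$ and $Z$ are the quotients of $G$ by its two maximal parabolic subgroups. They have dimension $5$, degrees $2$ and $18$, and canonical bundles $\OO_Q(-5)$ and $\OO_Z(-3)$. The variety $I$ is the full flag variety, and it is a $\mathbb{P}^1$-bundle over each of them. The line bundle $\OO_Q(a)\otimes\OO_Z(b)$ on $I$ belongs to the weight $a\varpi_1+b\varpi_2$. For $a\ge0$, it has the same cohomology as $\Sym^aU^\vee(b)$ on $Z$. Weyl's dimension formula and (\ref{eq:N}) give
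\begin{equation}
\label{eq:hilbert}
\begin{aligned}
\chi(\OO_Z(t-1))&=(2t+15t^2+40t^3+45t^4+18t^5)/120,\\
\chi(U(t-1))&=(t-10t^3+9t^5)/30,\\
\chi(N(t-1))&=(-10t-27t^2-8t^3+27t^4+18t^5)/24.
\end{aligned}
\end{equation}

In characteristic three, $G$ has a special isogeny $\vartheta$, defined over $\mathbb{F}_3$, that exchanges the two maximal parabolic subgroups and satisfies $\vartheta^2=F$ (see \cite{Steinberg}). It induces finite flat bijections $\tau:Z\to Q$ and $\tau':Q\to Z$ whose composites are the Frobenius maps. Since $18$ does not divide $2$, we cannot have $\tau'^*\OO_Z(1)=\OO_Q(1)$. Hence $\tau'^*\OO_Z(1)=\OO_Q(3)$ and $\tau^*\OO_Q(1)=\OO_Z(1)$. In particular, $\tau_*$ sends ACM bundles to ACM bundles, and so does $F_*$.
\end{remark}

\begin{lemma}
\label{lem:ACM}
For $a\in\{0,1,2\}$, the bundle $\Sym^aU^\vee$ is ACM, and its twists by $-1$ and $-2$ are acyclic. The bundle $N$ is ACM.
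\end{lemma}

\begin{proof}
For $b\ge0$, the bundle $\Sym^aU^\vee(b)$ has no higher cohomology, by Kempf's vanishing theorem \cite[II.4.5]{Jantzen}. The relative canonical bundle of $I\to Q$ is $\OO_Q(3)\otimes\OO_Z(-2)$. So the derived direct image on $Q$ of $\OO_Q(a)\otimes\OO_Z(b)$ is zero for $b=-1$ and is $\OO_Q(a-3)[-1]$ for $b=-2$. Both are acyclic. Serre duality exchanges $b$ with $-a-3-b$, and this settles $b\le-3$.

For $b\ge0$, the map $V\otimes\HH^0(\OO_Z(b))\to\HH^0(U^\vee(b))$ is onto, because multiplication of sections of two dominant line bundles on $I$ is onto \cite{RR}. For $b<0$ its target is zero. Thus (\ref{eq:N}) shows that $N$ is ACM.
\end{proof}

\subsection{Vector bundles on the five-dimensional quadric}
\label{ss:quadric}

In this subsection, $\OO=\OO_Q$.

\begin{remark}
\label{rem:spinor}
The spinor bundle $S$ is the kernel of the map $\gamma:\Oc\otimes\OO\to\Oc\otimes\OO(1)$ given at $x$ by $\gamma_x$. It has rank $4$, and the image of $\gamma$ is $S(1)$, so that
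\begin{equation}
\label{eq:spinor}
0\to S\to\Oc\otimes\OO\to S(1)\to0
\end{equation}
is exact. The fibers of $S$ are totally isotropic, so $S^\vee\cong S(1)$. We use the following known facts (see \cite{Knorrer,Langer}).
\begin{itemize}
\item[(i)] The bundle $S$ is ACM, $\mathrm{End}(S)=k$, and $\chi(S(t))=8\binom{t+4}{5}$. The module $\bigoplus_t\HH^0(S(1+t))$ is the cokernel of the $8\times 8$ matrix of linear forms $\gamma$.
\item[(ii)] The bundle $S(t)$ is acyclic exactly for $-4\le t\le0$, and $\OO(t)$ exactly for $-4\le t\le-1$.
\item[(iii)] Every ACM bundle on $Q$ is a direct sum of bundles $\OO(t)$ and $S(t)$.
\end{itemize}
Let $\iota:\OO(-1)\to S$ be the inclusion of the tautological line, and let $\varepsilon=\langle1,-\rangle:S\to\OO$. Under $S^\vee\cong S(1)$, these maps are transposes of each other up to a twist. The cohomology of the complex
\begin{equation}
\label{eq:monad}
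\OO(-1)\xrightarrow{\ \iota\ }S\xrightarrow{\ \varepsilon\ }\OO
\end{equation}
is a rank two bundle $C$ in the middle degree, the Cayley bundle of \cite{Ottaviani}. Its fiber at $x$ is $\{y\in V:xy=0\}/kx$, so $I\to Q$ is the bundle of lines in $C$. We have $\det C=\OO(-1)$, and hence $C^\vee\cong C(1)$.
\end{remark}

\begin{lemma}
\label{lem:cayley}
\begin{itemize}
\item[(i)] The non-zero cohomology groups of the bundles $C(t)$ are $\HH^0$ for $t\ge2$, $\HH^1\cong k$ for $t=0$, $\HH^4\cong k$ for $t=-4$, and $\HH^5$ for $t\le-6$. Moreover, $h^0(C(t))=14,64,189$ for $t=2,3,4$.
\item[(ii)] For $-4\le t\le1$, the cohomology of $S\otimes S(t)$ is $k$, placed in degree $1-t$. For $-3\le t\le0$, the same holds for $C\otimes S(t)$.
\item[(iii)] The bundle $C\otimes S(3)$ has no higher cohomology, and $h^0(C\otimes S(3))=105$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{eq:monad}), we have $\HH^2(C(t))=\HH^3(C(t))=0$, and $\HH^1(C(t))$ is the cokernel of $\HH^0(S(t))\to\HH^0(\OO(t))$. For $t=1$, the sections of (\ref{eq:monad}) form the short exact sequence $k\to\Oc\to V^\vee$. Hence $\HH^0(C(t))=0$ for $t\le1$, and $\HH^1(C(t))=0$ for $t\ne0$. The remaining assertions of (i) follow from Euler characteristics and from Serre duality, which exchanges $t$ and $-4-t$.

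For $-4\le t\le0$, tensoring (\ref{eq:spinor}) with the acyclic bundle $S(t)$ gives $\HH^i(S\otimes S(t+1))\cong\HH^{i+1}(S\otimes S(t))$. Since $\dim Q=5$ and $\HH^0(S\otimes S(1))=k$, we obtain (ii) for $S\otimes S(t)$. The statement for $C\otimes S(t)$ then follows from (\ref{eq:monad}).

Let $i\ge1$. By (i), $\HH^{i+j}(C(2-j))=0$ for all $j\ge0$. So (\ref{eq:spinor}) gives injections
$$\HH^i(C\otimes S(3))\hookrightarrow\HH^{i+1}(C\otimes S(2))\hookrightarrow\HH^{i+2}(C\otimes S(1))\hookrightarrow\cdots,$$
and the first group vanishes. The relation $\chi(C\otimes S(t+1))=8\chi(C(t))-\chi(C\otimes S(t))$ gives $\chi(C\otimes S(t))=-1,-7,7,105$ for $t=0,1,2,3$.
\end{proof}

\begin{definition}
\label{def:admissible}
A vector bundle $P$ on $Q$ is \emph{admissible} if
$$P\cong\OO(-1)^{\oplus m_1}\oplus\OO(-2)^{\oplus m_2}\oplus\OO(-3)^{\oplus m_3}\oplus\OO(-4)^{\oplus m_4}\oplus S(-2)^{\oplus m_S}$$
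for some integers $m_1,m_2,m_3,m_4,m_S\ge0$.
\end{definition}

\begin{remark}
\label{rem:admissible}
By Remark \ref{rem:spinor} and Lemma \ref{lem:cayley}(ii), an ACM bundle $P$ is admissible if and only if it is acyclic and $\HH^i(S\otimes P)=0$ for $i\ne3$. In that case $h^3(S\otimes P)=m_S$, and $S\otimes P(1)$ has cohomology only in degree $2$.

Write $\chi(P(t))=c_1t+\dots+c_5t^5$ for an admissible $P$. The values at $t=1,2,-1,-2$ are $m_1$, $7m_1+m_2$, $-m_4$ and $-7m_4-m_3$, and the rank of $P$ is $60c_5$. Therefore
\begin{equation}
\label{eq:mult}
\begin{pmatrix}m_1\\m_2\\m_3\\m_4\\m_S\end{pmatrix}=
\begin{pmatrix}
1&1&1&1&1\\
-5&-3&1&9&25\\
-5&3&1&-9&25\\
1&-1&1&-1&1\\
2&0&-1&0&2
\end{pmatrix}
\begin{pmatrix}c_1\\c_2\\c_3\\c_4\\c_5\end{pmatrix}.
\end{equation}
\end{remark}

The next lemma is a special case of results of Langer \cite{Langer} and Achinger \cite{Achinger}. We include a short proof, which uses the Jordan block method of Han and Monsky \cite{HanMonsky}.

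\begin{lemma}
\label{lem:frobenius}
For $t=-1,-2,-3,-4$, the bundle $F_*\OO(t)$ is admissible, with $m_S=0,8,8,0$, respectively. For $t=-1,-2,-3$, the bundle $F_*(S(t))$ is admissible, with $m_S=21,43,21$, respectively. In particular, $F_*$ preserves admissibility.
\end{lemma}

\begin{proof}
These direct images are ACM and acyclic. It suffices to show that $S(-2)$ is their only possible spinor summand, since the values of $m_S$ then follow from (\ref{eq:mult}).

Choose coordinates with $n=\sum x_i^2$. Let $R=k[x_1,\dots,x_7]$, $\overline R=R/(x_1^3,\dots,x_7^3)$ and $A=k[x_1^3,\dots,x_7^3]/(n^3)$. Let $M$ be the section module of $\widetilde M=\OO$ or of $\widetilde M=S(1)$. Since $R/(n^3)$ is free over $A$, the $A$-module $M$ has a two-periodic free resolution, with maps $(n,n^2)$ in the first case and $(\gamma,\gamma^5)$ in the second. Hence $\mathrm{Tor}^A_2(M,k)_{d+6}$ is the degree $d$ part of $\ker(n^2)/\mathrm{im}(n)$ on $\overline R$, or of $\ker(\gamma^5)/\mathrm{im}(\gamma)$ on $\overline R\otimes\Oc$.

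Suppose $S(1-j)$ is a summand of $F_*(\widetilde M(t))$. Its section module is then an $A$-summand of $M$ generated in degree $d=t+3j$, and it contributes to $\mathrm{Tor}_2^A(M,k)_{d+6}$. So $d$ is the lowest degree of a graded Jordan block of $n$ of length less than $3$, or of $\gamma$ of length less than $6$.

Under $x_i^2$, the space $k[x_i]/(x_i^3)$ has blocks of lengths $2$ and $1$, both centered in degree $1$. The tensor product of two blocks of length $2$ is the sum of concentric blocks of lengths $3$ and $1$. Any tensor product with a block of length $3$ is a sum of blocks of length $3$. Thus the blocks of $n$ on $\overline R$ of lengths $1$ and $2$ are centered in degree $7$, and they start in degrees $7$ and $6$, respectively. For $F_*\OO(t)$ we get $t+3j\in\{6,7\}$.

Now consider a block $v,\gamma v,\dots$ of $\gamma$ of length $l\le5$, with $\deg v=d$. Its even and its odd terms form blocks of $\gamma^2=-n$. If $l=1$, then $d=7$. If $l\in\{2,3\}$, the odd terms show that $d=6$. If $l\in\{4,5\}$, they show that $d=5$. For $F_*(S(t))$ we get $t-1+3j\in\{5,6,7\}$. In the stated ranges of $t$, both conditions force $j=3$.
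\end{proof}

\subsection{Ree curves}
\label{ss:ree}

\begin{nota}
\label{not:ree}
Define $\varphi=F^{s-1}\circ\tau$ and $\sigma=F\circ\varphi=\varphi\circ F$, both maps from $Z$ to $Q$. Then $\varphi^*\OO_Q(1)=\OO_Z(r)$ and $\sigma^*\OO_Q(1)=\OO_Z(q_0)$. Define the closed subscheme
$$X=\{(\ell,x)\in I\;:\;\sigma(\ell)=x\}.$$
The projection $\pi_Z$ identifies $X$ with the preimage of $I$ under $(\mathrm{id},\sigma):Z\to Z\times Q$.
\end{nota}

\begin{remark}
\label{rem:ree}
Since $d\sigma=0$ and $I\to Q$ is smooth, $X$ is a smooth curve, and it is everywhere tangent to the fibers of $I\to Q$. Hence
\begin{equation}
\label{eq:canonical}
\Omega_X\cong\bigl(\OO_Q(3)\otimes\OO_Z(-2)\bigr)|_X\cong\OO_Z(3q_0-2)|_X.
\end{equation}
The points of $X$ are the flags that have the same image in $Q$ as their transforms under $\vartheta^{2s+1}$. So $X$ is the compactified Deligne--Lusztig curve attached to $\vartheta^{2s+1}$ and a simple reflection \cite{DL}. By \cite{HansenPedersen} (see also \cite{Kane,EidDuursma}), it is the Ree curve (\ref{eq:ree}). The choice of simple reflection does not affect the $a$-number, since $\vartheta^{2s+1}$ gives a purely inseparable map between the two resulting curves.
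\end{remark}

\section{Exact holomorphic differentials of Ree curves in characteristic three}
\label{s:main}

We keep Assumption \ref{ass:general} and Notations \ref{not:general} and \ref{not:ree}. Let $B$ be the kernel of the Cartier operator $F_*\Omega_X\to\Omega_X$, so that $a(X)=h^0(X,B)$. It has rank two and carries a perfect alternating pairing with values in $\Omega_X$ \cite[\S4]{Raynaud}. Therefore $\det B\cong\Omega_X$ and $\det F_*\Omega_X\cong\Omega_X^{\otimes2}$.

Our first lemma uses the familiar link between $B$ and maps to $\mathbb{P}^1$ that are defined up to projective transformations with $p$-th power coefficients (see \cite{Hoshi}).

\begin{lemma}
\label{lem:B}
Let $\mathcal{B}=\varphi^*(C(5))\otimes\OO_Z(-1)$. Then $B\cong\mathcal{B}|_X$.
\end{lemma}

\begin{proof}
We have $\det\mathcal{B}=\OO_Z(9r-2)$, which restricts to $\Omega_X$ by (\ref{eq:canonical}). On $I$, the tautological line in $\pi_Q^*C$ is $\OO_Q(1)\otimes\OO_Z(-1)$, with quotient $\OO_Q(-2)\otimes\OO_Z(1)$. Since $F^*\mathcal{B}=\sigma^*(C(5))\otimes\OO_Z(-3)$, we obtain from (\ref{eq:canonical}) a surjection $F^*(\mathcal{B}|_X)\to\Omega_X$. Let $\beta:\mathcal{B}|_X\to F_*\Omega_X$ be its adjoint.

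Let $\ell\in X$ have uniformizer $u$. Choose a frame of $C(5)$ near $\sigma(\ell)$ and a generator of $\OO_Z(-1)$ near $F(\ell)$. They give a frame of $\mathcal{B}$ near $F(\ell)$, which $\beta$ sends to two differentials $f_1\,du$ and $f_2\,du$. The frame of $C(5)$ also trivializes the $\mathbb{P}^1$-bundle $I\to Q$, and in this trivialization the embedding $X\to I$ is $(\sigma,(f_2:-f_1))$. Since $d\sigma=0$, the Wronskian $f_1f_2'-f_2f_1'$ is a unit at $\ell$. So $f_1$ and $f_2$ are linearly independent modulo $u^3$, which means that $\beta$ is injective on fibers.

The cokernel of $\beta$ is thus a line bundle. Comparing determinants shows that it is $\Omega_X$. By duality for the finite map $F$, the space $\Hom(F_*\Omega_X,\Omega_X)\cong\HH^0(X,\OO_X)$ is spanned by the Cartier operator. Hence the image of $\beta$ is $B$.
\end{proof}

We next resolve $\OO_I$ by means of Kapranov's exceptional bundles on the quadric \cite{Kapranov}.

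\begin{lemma}
\label{lem:resolution}
There are a vector bundle $E$ of rank $11$ on $Z$ and an exact sequence on $Z\times Q$
\begin{equation}
\label{eq:resolution}
0\to\OO_Z(-1)\boxtimes\OO_Q(-3)\to U\boxtimes S(-2)\to E\boxtimes\OO_Q(-2)\to N\boxtimes\OO_Q(-1)\to\OO_{Z\times Q}\to\OO_I\to0.
\end{equation}
Moreover, there are exact sequences on $Z$
\begin{gather}
\label{eq:E1}
0\to E\to N^{\oplus7}\to\OO_Z^{\oplus27}\to\Sym^2U^\vee\to0,\\
\label{eq:E2}
0\to U(-1)\to\OO_Z(-1)^{\oplus7}\to U^{\oplus8}\to E\to0.
\end{gather}
\end{lemma}

\begin{proof}
First fix $\ell\in Z$. In the coordinate ring of $Q$, the ideal of $\ell$ is generated by five linear forms. Their relations are generated by the ten Koszul relations and one linear relation coming from $n$. This gives a sequence
\begin{equation}
\label{eq:line}
0\to K\to\OO_Q(-2)^{\oplus11}\to\OO_Q(-1)^{\oplus5}\to\OO_Q\to\OO_\ell\to0
\end{equation}
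that is exact on global sections after every twist. Hence $\HH^i(K(t))=0$ for $i=1,2,3$, and $\HH^4(K(t))\cong\HH^1(\OO_\ell(t))$. By Serre duality, $\mathrm{Ext}^1(K,\OO_Q(-3))\cong k$. Let
\begin{equation}
\label{eq:extension}
0\to\OO_Q(-3)\to M\to K\to0
\end{equation}
be the non-split extension. The connecting map $\HH^4(K(t))\to\HH^5(\OO_Q(t-3))$ is dual to the restriction $\HH^0(\OO_Q(-2-t))\to\HH^0(\OO_\ell(-2-t))$. It is therefore injective for all $t$ and bijective for $t=-2$. So the torsion-free sheaf $M$ has no intermediate cohomology, i.e.\ it is an ACM bundle, of rank $8$.

By (\ref{eq:line}), the sheaf $K(t)$ is acyclic for $-1\le t\le2$, and $K(-2)$ has only $\HH^4$. Hence $M(t)$ is acyclic for $-2\le t\le2$. Parts (ii) and (iii) of Remark \ref{rem:spinor} force $M\cong S(-2)^{\oplus2}$. Since $\mathrm{Ext}^*(S(-2),\OO_Q(-3))=\HH^*(S)=0$, the map $M\to K$ in (\ref{eq:extension}) is the evaluation map $\Hom(S(-2),K)\otimes S(-2)\to K$.

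We now let $\ell$ vary. Since $G$ is transitive on $Z$, every $G$-equivariant coherent sheaf on $Z\times Q$ is flat over $Z$, and its direct images commute with base change. Each step above is an evaluation map, so it can be performed relative to $Z$. We obtain (\ref{eq:resolution}), except that its first two terms are $L\boxtimes\OO_Q(-3)$ and $U'\boxtimes S(-2)$, for certain bundles $L$ and $U'$ of ranks one and two.

To finish, we tensor this sequence with a bundle from $Q$ and apply $R\pi_{Z*}$. The bundle $\OO_Q(-2)$ gives $L\cong R^1\pi_{Z*}(\OO_Q(-2)|_I)=\det U=\OO_Z(-1)$. The bundle $S$ gives $U'\cong\pi_{Z*}(S|_I)$, by Lemma \ref{lem:cayley}(ii). The fiber of this direct image at $\ell$ is $\{a\in\Oc:xa=0\text{ for all }x\in\ell\}$, which contains the fiber of $U$. Hence $U'\cong U$. Finally, the bundles $\OO_Q(2)$ and $\OO_Q(-3)$ give (\ref{eq:E1}) and (\ref{eq:E2}), respectively.
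\end{proof}

\begin{lemma}
\label{lem:push}
The direct images under $\varphi$ of $\OO_Z(-1)$, $U(-1)$, $N(-1)$ and $E(-1)$ are admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:frobenius}, we may replace $\varphi$ by $\tau$. The bundles $\OO_Z$, $U$ and $N$ are ACM by Lemma \ref{lem:ACM}. So is $E$: the groups $\HH^1$ and $\HH^2$ of its twists vanish by (\ref{eq:E2}), and $\HH^3$ and $\HH^4$ vanish by (\ref{eq:E1}). The four bundles in the statement are acyclic, by Lemma \ref{lem:ACM}, (\ref{eq:N}) and (\ref{eq:E1}).

For $P=\tau_*\OO_Z(-1)$ and $P=\tau_*(U(-1))$, the triple $\bigl(h^0(P(1)),h^0(P(2)),h^5(P(-2))\bigr)$ equals $(1,14,1)$ and $(0,7,7)$, respectively. Since $h^0(P(1))<8$, there is no summand $S$. Since $h^0(P(2))-7h^0(P(1))<8$, there is no summand $S(-1)$. Since $h^5(P(-2))<8$, there is no summand $S(-3)$ or $S(-4)$. Thus both bundles are admissible.

By Remark \ref{rem:admissible}, the bundles $\tau^*S\otimes\OO_Z(-1)$ and $\tau^*S\otimes U(-1)$ have cohomology only in degree $3$, and $\tau^*S\otimes U$ only in degree $2$. Since $U^\vee(-1)=U$, the sequence (\ref{eq:N}) shows that $\tau^*S\otimes N(-1)$ has cohomology only in degree $3$. So $\tau_*(N(-1))$ is admissible.

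Finally, $\HH^0(\tau^*S\otimes\Sym^2U^\vee(-1))\subseteq\Oc\otimes\HH^0(\Sym^2U^\vee(-1))=0$. Hence (\ref{eq:E1}) gives $\HH^i(\tau^*S\otimes E(-1))=0$ for $i\le2$. The group $\HH^5(\tau^*S\otimes\OO_Z(-2))$ is dual to
$$\HH^0(Z,\tau^*S)=\{a\in\Oc:xa=0\text{ for all }x\in Q\}=0.$$
Hence (\ref{eq:E2}) gives the same vanishing for $i\ge4$, and $\tau_*(E(-1))$ is admissible.
\end{proof}

The pullback of (\ref{eq:resolution}) along $(\mathrm{id},\sigma)$ involves $\sigma^*S=\varphi^*F^*S$. To treat this term we use the following notation.

\begin{nota}
\label{not:HF}
For a vector bundle $M$ on $Q$, put
$$\HF^i(M)=\HH^i(Q,F^*S\otimes M)=\HH^i(Q,S\otimes F_*M).$$
The Frobenius pullback of (\ref{eq:spinor}) gives a natural connecting map
\begin{equation}
\label{eq:period}
\HF^i(M(3))\to\HF^{i+1}(M),
\end{equation}
which is injective if $\HH^i(M)=0$ and surjective if $\HH^{i+1}(M)=0$. Serre duality gives
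\begin{equation}
\label{eq:dual}
\HF^i(M)^\vee\cong\HF^{5-i}(M^\vee(-2)).
\end{equation}
\end{nota}

\begin{proposition}
\label{prop:table}
For the five bundles $M$ in the table, $\HF^i(M)=0$ for $i\le2$, and $\dim\HF^3(M)$ is as shown.
$$\begin{array}{|c||c|c|c|c|c|}
\hline
M&C(-2)&C(-3)&C(-4)&C(-5)&C\otimes S(-3)\\
\hline
\dim\HF^3(M)&27&14&1&0&15\\
\hline
\end{array}$$
\end{proposition}

\begin{proof}
Write $\OO=\OO_Q$. We use the group $\widetilde G=\mathrm{Spin}(V)$ and the modules $\fs$, $\fg$, $\fh$ from \S\ref{s:appendix}. The sequence (\ref{eq:spinor}) is $\widetilde G$-equivariant, and (\ref{eq:monad}) is $G$-equivariant.

By Lemma \ref{lem:frobenius} and Remark \ref{rem:admissible}, all groups $\HF^i$ vanish for $\OO(-1)$ and $\OO(-4)$. The bundles $\OO(-2)$, $\OO(-3)$, $S(-1)$, $S(-2)$, $S(-3)$ have only $\HF^3$, of dimensions $8,8,21,43,21$. By (\ref{eq:period}), the bundles $S$ and $S(1)$ have only $\HF^2$, and $S(-4)$ has only $\HF^4$, of dimension $21$.

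\emph{Step 1: the group $\HF^3(S(-3))$.} Let $W=\HF^3(\OO(-3))$ and $W'=\HF^3(\OO(-2))$. The central involution of $\widetilde G$ acts by $-1$ on $F^*S$, so $W$ and $W'$ are simple by Lemma \ref{lem:spin}(i). By (\ref{eq:spinor}), the map
$$\gamma_*:\Oc\otimes W\to\Oc\otimes W'$$
has kernel $\HF^3(S(-3))$ and image $\HF^3(S(-2))$. In particular, $\Oc\otimes W$ is not simple, so we may identify $W$ with $\Oc$. The only $21$-dimensional submodule of $\Oc\otimes\Oc$ is $\fs$. Hence $\HF^3(S(-3))=\fs$.

\emph{Step 2: the bundles $C(-3)$ and $C(-2)$.} By (\ref{eq:monad}), the bundle $C(-3)$ has only $\HF^3$ and $\HF^4$. These are the kernel and cokernel of the contraction $\fs\to\Oc$ with $1$. By Lemma \ref{lem:spin}(ii),
\begin{equation}
\label{eq:C3}
\HF^3(C(-3))\cong\fg,\qquad\HF^4(C(-3))\cong k.
\end{equation}

The groups $\HF^i(C(-2))$ are the cohomology groups of the complex $W\to\HF^3(S(-2))\to W'$, placed in degrees $2,3,4$. Since $\Oc\otimes W$ maps onto $\HF^3(S(-2))$, the image of the second map is spanned by the products of elements of $W$ with linear forms. This is a $\widetilde G$-submodule of $W'$, and it is non-zero because $\gamma_*\ne0$. Hence $\HF^4(C(-2))=0$. By (\ref{eq:dual}) and (\ref{eq:period}), also
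$$\HF^2(C(-2))^\vee\cong\HF^3(C(1))\cong\HF^4(C(-2))=0.$$
The character of the $G$-module $\HF^3(C(-2))$ is therefore $[\Oc\otimes\Oc]-[\fs]-2[\Oc]=[\Sym^2V]-[k]$. It has dimension $27$ and highest weight $2\varpi_1$. By Remark \ref{rem:G2},
\begin{equation}
\label{eq:C2}
\HF^3(C(-2))\cong L(2\varpi_1).
\end{equation}

\emph{Step 3: the bundles $C(-5)$ and $C(-4)$.} For $i\le3$, Lemma \ref{lem:cayley}(i) and (\ref{eq:period}) give
$$\HF^i(C(-5))\cong\HF^{i-1}(C(-2))=0,\qquad\HF^i(C(-4))\cong\HF^{i-1}(C(-1)).$$
By (\ref{eq:monad}), we have $\HF^j(C(-1))=0$ for $j\le1$. Moreover,
\begin{equation}
\label{eq:C1}
\HF^2(C(-1))^\vee\cong\HF^3(C)\cong\HF^4(C(-3))\cong k.
\end{equation}
This proves the first four columns.

\emph{Step 4: the bundle $S\otimes S(-3)$.} By (\ref{eq:spinor}), the group $\HF^i(S\otimes S(t))$ is a quotient of $\HF^{i-1}(S\otimes S(t+1))$ whenever $\HF^i(S(t))=0$. Applying this repeatedly gives
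$$\HF^i(S\otimes S(t))=0\qquad\text{for $i\le2$ and $-3\le t\le-1$.}$$
It follows that $\HF^3(S\otimes S(-3))$ is the kernel of $\Oc\otimes\HF^3(S(-3))\to\HF^3(S\otimes S(-2))$, and that the target embeds in $\Oc\otimes\HF^3(S(-2))\subseteq\Oc\otimes\Oc\otimes W'$. Thus $\HF^3(S\otimes S(-3))$ consists of the tensors in $\Oc\otimes\Oc\otimes W$ that are killed by $\gamma_*$ acting on the factors $(1,3)$ and by $\gamma_*$ acting on the factors $(2,3)$. Since $\ker\gamma_*=\fs$ consists of skew tensors, such a tensor is alternating. Hence $\HF^3(S\otimes S(-3))=\fh$. The map
$$\varepsilon_*:\HF^3(S\otimes S(-3))\to\HF^3(S(-3))$$
induced by $\varepsilon$ on the first factor is contraction with $1$. By Lemma \ref{lem:h}, it has rank $7$, and its kernel is the trivial $G$-module $k$.

\emph{Step 5: an upper bound for $C\otimes S(-3)$.} We claim that
$$\iota_*:\HF^4(S(-4))\to\HF^4(S\otimes S(-3))$$
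also has rank $7$. The bundle $S(-4)$ is acyclic and $\HH^3(S\otimes S(-3))=0$. So by (\ref{eq:period}), the map $\iota_*$ has the same rank as $\HF^3(S(-1))\to\HF^3(S\otimes S)$. By (\ref{eq:dual}), the latter is dual to the map $\HF^2(S\otimes S)\to\HF^2(S)$ induced by $\varepsilon$. This in turn is identified with $\varepsilon_*$ by (\ref{eq:period}), because $S(-3)$ and $S\otimes S(-3)$ have no $\HH^2$ or $\HH^3$. The claim follows, and $\dim\ker\iota_*=14$.

Tensor (\ref{eq:monad}) with $S(-3)$. The spectral sequence of the resulting complex shows that $\HF^i(C\otimes S(-3))=0$ for $i\le2$, and it gives an exact sequence
\begin{equation}
\label{eq:upper}
0\to\ker\varepsilon_*\to\HF^3(C\otimes S(-3))\to\ker\iota_*.
\end{equation}
Hence $\dim\HF^3(C\otimes S(-3))\le15$.

\emph{Step 6: a lower bound for $C\otimes S(-3)$.} We use the long exact sequences attached to
$$0\to C\otimes S(t)\to\Oc\otimes C(t)\to C\otimes S(t+1)\to0.$$
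We have $\HF^0(C\otimes S(1))=0$, because $F^*S\otimes S$ is a subbundle of a trivial bundle and $\HH^0(C(1))=0$. Also $\HF^1(C)\cong\HF^2(C(-3))=0$. The sequence for $t=0$ gives $\HF^1(C\otimes S)=0$. The sequence for $t=-1$ and (\ref{eq:C1}) then give $\HF^2(C\otimes S(-1))\subseteq\Oc$. The sequence for $t=-2$ and (\ref{eq:C2}) give a $G$-map
$$\HF^3(C\otimes S(-2))\to\Oc\otimes L(2\varpi_1)$$
whose kernel is a subquotient of $\Oc=k\oplus V$. By Lemma \ref{lem:hom}(i),
$$\dim\Hom_G\bigl(\fg,\HF^3(C\otimes S(-2))\bigr)\le1.$$
Finally, the sequence for $t=-3$ and (\ref{eq:C3}) give an exact sequence
$$\HF^3(C\otimes S(-3))\to\Oc\otimes\fg\to\HF^3(C\otimes S(-2)).$$
By Lemma \ref{lem:hom}(ii), the kernel of the second map contains a copy of $\fg$. So $\HF^3(C\otimes S(-3))$ has the two $7$-dimensional composition factors of $\fg$. By (\ref{eq:upper}), it also has a trivial composition factor. Its dimension is therefore $15$.
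\end{proof}

We now combine these results.

\begin{nota}
\label{not:terms}
Define the following vector bundles on $Z$:
\begin{gather*}
T_0=\varphi^*(C(5))\otimes\OO_Z(-1),\qquad
T_1=\varphi^*(C(2))\otimes N(-1),\qquad
T_2=\varphi^*(C(-1))\otimes E(-1),\\
T_3=\varphi^*(F^*S\otimes C(-1))\otimes U(-1),\qquad
T_4=\varphi^*(C(-4))\otimes\OO_Z(-2).
\end{gather*}
\end{nota}

\begin{theorem}
\label{thm:main}
Under Assumption $\ref{ass:general}$, the space $\HH^0(X,B)$ of exact holomorphic differentials of the Ree curve has a filtration with successive quotients $\HH^0(Z,T_0)$, $\HH^1(Z,T_1)$ and $\HH^3(Z,T_3)$. Their dimensions are
\begin{align*}
h^0(T_0)&=(174q_0^5+355q_0^4+240q_0^3+65q_0^2+6q_0)/120,\\
h^1(T_1)&=(2q_0^5+3q_0^4+9q_0^2+10q_0)/24,\\
h^3(T_3)&=(8q_0^5-5q_0^3-3q_0)/15.
\end{align*}
Consequently,
$$a(X)=\frac{124q_0^5+185q_0^4+100q_0^3+55q_0^2+16q_0}{60}.$$
\end{theorem}

\begin{proof}
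Pull back the locally free resolution (\ref{eq:resolution}) along $(\mathrm{id},\sigma)$. We obtain a complex of vector bundles of length $4$ on the smooth variety $Z$, with cokernel $\OO_X$. It is exact outside $X$, which has codimension $4$. By the acyclicity lemma of Peskine and Szpiro \cite[I.1.8]{PS}, such a complex is a resolution of its cokernel. Tensoring with $\mathcal{B}$ and using Lemma \ref{lem:B}, we get an exact sequence
$$0\to T_4\to T_3\to T_2\to T_1\to T_0\to B\to0.$$

We compute the cohomology of $T_0,\dots,T_3$ by the projection formula for $\varphi$. By Lemma \ref{lem:push}, only the five bundles of Definition \ref{def:admissible} have to be considered. Lemma \ref{lem:cayley} shows that $T_0$ has cohomology only in degree $0$, $T_1$ only in degree $1$, and $T_2$ only in degree $4$. Proposition \ref{prop:table} shows that $\HH^i(T_3)=0$ for $i\le2$. The bundle $T_4$ is Serre dual to $T_0$, so it has cohomology only in degree $5$.

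Consider the spectral sequence with first page $\HH^i(T_j)$, converging to $\HH^{i-j}(X,B)$. It has no terms of negative total degree. Its terms of total degree $0$ are $\HH^0(T_0)$, $\HH^1(T_1)$ and $\HH^3(T_3)$. A differential leaving one of them lands in a subquotient of $\HH^{j+1}(T_j)$ with $j\le2$, and these groups vanish. This gives the filtration.

Again by Lemma \ref{lem:cayley} and Proposition \ref{prop:table},
\begin{align*}
h^0(T_0)&=189m_1+64m_2+14m_3+105m_S&&\text{for }P=\varphi_*\OO_Z(-1),\\
h^1(T_1)&=m_2+m_S&&\text{for }P=\varphi_*(N(-1)),\\
h^3(T_3)&=27m_1+14m_2+m_3+15m_S&&\text{for }P=\varphi_*(U(-1)).
\end{align*}
By (\ref{eq:mult}), these three expressions equal, in order,
\begin{gather*}
9c_1+39c_2+162c_3+639c_4+2349c_5,\qquad-3c_1-3c_2+9c_4+27c_5,\\
-18c_1-12c_2+27c_3+144c_4+432c_5.
\end{gather*}
In each case, $\chi(P(t))$ is obtained from the corresponding polynomial in (\ref{eq:hilbert}) by replacing $t$ with $rt=q_0t/3$. Substituting its coefficients gives the three stated dimensions, and their sum is $a(X)$.
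\end{proof}

Factoring the numerator gives Theorem \ref{thm:intro}. We record two consequences.

\begin{corollary}
\label{cor:main}
Let $X$ be the Ree curve with parameter $q_0=3^s$, $s\ge1$, and let $g$ be its genus.
\begin{itemize}
\item[(a)] The Cartier operator on $\HH^0(X,\Omega_X)$ has rank
$$\frac{686q_0^5+85q_0^4-100q_0^3-145q_0^2-106q_0}{60}.$$
\item[(b)] The ratio $a(X)/g$ tends to $62/405$ as $s\to\infty$. Hence, although $\mathrm{Jac}(X)$ is isogenous to a product of $g$ elliptic curves, a decomposition of $\mathrm{Jac}(X)$ up to isomorphism has at most $(62/405+o(1))\,g$ non-zero factors.
\end{itemize}
\end{corollary}

\begin{proof}
The rank is $g-a(X)$, where $g=\frac32(9q_0^5+3q_0^4-q_0^2-q_0)$. For the last assertion, the $a$-number is additive on products and is positive for every non-zero supersingular abelian variety.
\end{proof}

\section{Examples}
\label{s:examples}

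We make Theorem \ref{thm:main} explicit for the first two values of $s$.

\subsection{Example 1}
Let $s=1$, so that $q=27$, $g=3627$ and $\varphi=\tau$. By (\ref{eq:hilbert}) and (\ref{eq:mult}),
\begin{align*}
\tau_*\OO_Z(-1)&\cong\OO_Q(-1)\oplus\OO_Q(-2)^{\oplus7}\oplus\OO_Q(-3),\\
\tau_*(N(-1))&\cong\OO_Q(-2)^{\oplus34}\oplus\OO_Q(-3)^{\oplus7}\oplus S(-2),\\
\tau_*(U(-1))&\cong\OO_Q(-2)^{\oplus7}\oplus\OO_Q(-3)^{\oplus7}\oplus S(-2).
\end{align*}
Therefore
$$a(X)=(189+7\cdot64+14)+(34+1)+(7\cdot14+7+15)=806.$$
As a check on Lemma \ref{lem:resolution}, the five bundles that resolve $\OO_X$ on $Z$, starting with $\OO_Z$, have Euler characteristics $1$, $-7$, $-4193$, $-7189$ and $-6630$. Their alternating sum is $-3626=1-g$.

\subsection{Example 2}
Let $s=2$, so that $q=243$ and $g=826551$. The three quotients in Theorem \ref{thm:main} have dimensions $106533$, $5775$ and $31248$. Hence $a(X)=143556$.

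\section{Appendix: Modules for $\mathrm{Spin}_7$ and $G_2$ in characteristic three}
\label{s:appendix}

We keep Notation \ref{not:general}. All modules are rational. We use $\langle\,,\rangle$ to identify $\Oc$ with its dual, and $\Oc\otimes\Oc$ with $\mathrm{End}(\Oc)$.

\subsection{Modules for $\mathrm{Spin}_7$}

\begin{remark}
\label{rem:spin7}
The operators $\gamma_x$ make $\Oc$ the spin module of $\widetilde G=\mathrm{Spin}(V)$, and $G$ is the stabilizer of $1\in\Oc$. In odd characteristic, $\Oc\otimes\Oc$ is the direct sum of the simple modules $\Lambda^iV$ for $0\le i\le3$, of dimensions $1,7,21,35$. The skew tensors form the orthogonal direct sum of $\{\gamma_x:x\in V\}$ and
$$\fs=\mathrm{Lie}(\widetilde G)=\mathrm{span}\{[\gamma_x,\gamma_y]:x,y\in V\}\cong\Lambda^2V.$$
We write $\fg=\mathrm{Lie}(G)\subset\fs$.
\end{remark}

\begin{lemma}
\label{lem:spin}
\begin{itemize}
\item[(i)] Let $W$ be a non-zero $\widetilde G$-module of dimension at most $8$ on which the central involution acts by $-1$. Then $W$ is simple of dimension $8$. If $\Oc\otimes W$ is not simple, then $W\cong\Oc$.
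\item[(ii)] The map $\fs\to\Oc$ given by evaluation at $1$ has image $V$ and kernel $\fg$.
\end{itemize}
\end{lemma}

\begin{proof}
By Steinberg's tensor product theorem \cite{Steinberg}, a composition factor of $W$ is a tensor product of Frobenius twists of restricted simple modules. For at least one of these, the highest weight has odd coefficient, hence coefficient $1$, at the spin node. The Weyl orbit of such a weight has at least $8$ elements, with equality only for the spin weight itself. So $W$ is a Frobenius twist of $\Oc$. If the twist is non-trivial, then $\Oc\otimes W$ is simple by the same theorem. This proves (i).

The image in (ii) is spanned by the commutators $xy-yx$. It is a non-zero $G$-submodule of the simple module $V$, so it equals $V$. The kernel has dimension $14$ and contains $\fg$.
\end{proof}

\begin{definition}
Let $\fh\subseteq\Lambda^3\Oc$ be the $\widetilde G$-module of alternating $3$-forms whose contraction with every element of $\Oc$ lies in $\fs$.
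\end{definition}

\begin{lemma}
\label{lem:h}
We have $\fh\cong\Oc$, and the map $\fh\to\fs$ given by contraction with $1$ has rank $7$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_7$ be the operators attached to an orthonormal basis of $V$, and put $\omega_i(u,v)=\langle\gamma_iu,v\rangle$. Define a map between spaces of dimension $56$ by
$$\mu:\Oc^{\oplus7}\to\Lambda^3\Oc,\qquad(a_i)\mapsto\sum_i\omega_i\wedge a_i.$$
Its transpose $\kappa=(\kappa_j)$ is given by $\langle\kappa_j\eta,w\rangle=\frac12\sum_b\eta(b,\gamma_jb,w)$, where $b$ runs over an orthonormal basis of $\Oc$. Since $\fs$ is the orthogonal complement of the $\omega_i$ in $\Lambda^2\Oc$, we have $\fh=\ker\kappa$.

Expanding the wedge product gives $\kappa_j(\omega_i\wedge a)=4\delta_{ij}a+\gamma_i\gamma_ja$. Since $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$, we obtain
$$\kappa_j\mu\bigl((a_i)\bigr)=2a_j-\gamma_j\sum_i\gamma_ia_i.$$
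An element of $\ker(\kappa\mu)$ must therefore have the form $a_j=\gamma_jc$ with $c\in\Oc$. For such an element, the right side equals $9\gamma_jc=0$. So $\kappa\mu$ has rank $48$. As $\kappa$ and $\mu$ have equal ranks, it follows that $0<\dim\fh\le8$. By Lemma \ref{lem:spin}(i), $\dim\fh=8$.

Contraction is a non-zero equivariant map $\Oc\otimes\fh\to\fs$, so $\Oc\otimes\fh$ is not simple, and $\fh\cong\Oc$. By Remark \ref{rem:spin7}, this map is a non-zero multiple of the orthogonal projection $\Oc\otimes\Oc\to\fs$. Up to a scalar, its restriction to $1\otimes\Oc$ is the transpose of the map in Lemma \ref{lem:spin}(ii), which has rank $7$.
\end{proof}

\subsection{Modules for $G_2$}

\begin{remark}
\label{rem:G2}
Let $L(\lambda)$ denote the simple $G$-module of highest weight $\lambda$. We recall the following facts in characteristic three (see \cite{Steinberg,Lubeck}). The modules $V=L(\varpi_1)$ and $V'=L(\varpi_2)$ have dimension $7$, the module $L(2\varpi_1)$ has dimension $27$, and $V\otimes V'$ is simple. The short root spaces generate a submodule of $\fg$ isomorphic to $V$, with quotient $V'$.
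\end{remark}

\begin{lemma}
\label{lem:hom}
\begin{itemize}
\item[(i)] We have $\Hom_G(\fg,k)=\Hom_G(\fg,V)=0$ and $\dim\Hom_G(\fg,\Oc\otimes L(2\varpi_1))\le1$.
\item[(ii)] The space $\Hom_G(\fg,\Oc\otimes\fg)$ has a two-dimensional subspace whose non-zero elements are all injective.
\end{itemize}
\end{lemma}

\begin{proof}
The bracket of the two simple root vectors is a non-zero short root vector. So the submodule generated by the long root spaces has both composition factors $V$ and $V'$, and it equals $\fg$. Since no long root is a weight of $k$ or $V$, there are no non-zero maps from $\fg$ to these modules.

Next, $\dim\Hom_G(\fg,\Oc\otimes L(2\varpi_1))$ is at most the multiplicity of $L(2\varpi_1)$ as a composition factor of $\Oc\otimes\fg$. This module has a filtration with quotients $V$, $V'$, $V\otimes V'$ and $V\otimes V$. The first three are simple of dimension different from $27$. The last has dimension $49<2\cdot27$. This proves (i).

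For (ii), write $\Oc\otimes\fg=\fg\oplus(V\otimes\fg)$. The identity embeds $\fg$ in the first summand. The inclusions $\fg\subset\Lambda^2V\subset V\otimes V\subset V\otimes\fg$ embed it in the second. Every non-zero linear combination of these two maps is injective.
\end{proof}

\end{document}
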